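# The approximability of unconstrained XOS maximization at every width

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set function on $n$ elements is $k$-XOS if it is the maximum of $k$ additive functions with real coefficients. Filmus, Kawase, Kobayashi and Yamaguchi proved that, for constant $k$, the best approximation ratio achievable with polynomially many value queries is $k-1$. They left the case of growing $k$ open. We show that for all $2\le k\le n$ the optimal ratio is
$$\Theta\left(\min\left\{k-1,\ \frac{\log n}{\log\left(1+(\log^2 n)/k\right)}\right\}\right),$$
and that the leading constant is $1$ when $k=o(\log^2 n)$. Thus $k-1$ is asymptotically optimal only up to $k\sim\log n/\log\log n$, and for $k\ge\log^2 n$ there is a polynomial-time $O(k/\log n)$-approximation.

## 1. Introduction

Let $V$ be a set of $n\ge3$ elements. A function $f:2^V\to\mathbb R$ is *$k$-XOS* if
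$$f(X)=\max_{j\in[k]}f_j(X),\qquad f_j(X)=\sum_{v\in X}f_j(v).$$
The coefficients $f_j(v)$ may be negative. We call the $f_j$ *clauses* and $k$ the *width*. The task is to maximize $f$, given only $k$ and an oracle for the values $f(X)$. An algorithm has *ratio* $\rho$ if, on every instance, the expected value of its output is at least $\max_X f(X)/\rho$. Oracle calls and arithmetic operations take unit time. Logarithms are natural unless a base is shown.

### Previous results

The best previous bounds are due to Filmus, Kawase, Kobayashi and Yamaguchi [1].

* For every $k\ge2$, a deterministic algorithm achieves ratio $k-1$ in time $O(k^2n)$. For fixed $k\ge3$ and $\varepsilon>0$, ratio $k-1-\varepsilon$ requires $\exp(\Omega(n^{1/(k-1)}))$ queries.
* For unrestricted width and fixed $\varepsilon>0$, polynomial time suffices for ratio $\varepsilon n$ deterministically and $\varepsilon n/\log n$ with randomization. Ratio $o(n/\log n)$ requires superpolynomially many queries.

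They ask for the approximability when $k=\omega(1)$, and whether $O(n/\log n)$ can be achieved deterministically. I know of no later improvement on the ratio $\min\{k-1,O(n/\log n)\}$. The recent work [2] concerns nonadaptive queries for a different class, the absolute XOS functions.

### New results

Let $\rho_c(n,k)$ be the infimum of the ratios of randomized algorithms that make at most $n^c$ queries. Put
$$\Psi=\frac{\log n}{\log\left(1+(\log^2 n)/k\right)},\qquad \Phi=\min\{k-1,\Psi\}.$$

**Theorem 1.** There is an absolute constant $c_0$ such that the following hold for every fixed $c\ge c_0$.

1. Uniformly for $2\le k\le n$, we have $\rho_c(n,k)=\Theta_c(\Phi)$.
2. If $k=o(\log^2 n)$, then $\rho_c(n,k)=(1+o(1))\Phi$.

The upper bounds are attained by a randomized polynomial-time algorithm.

| Width | Previous upper bound | Optimal ratio |
|---|---|---|
| $2\le k\le \frac{\log n}{\log\log n}$ | $k-1$ | $(1-o(1))(k-1)$ |
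| $\frac{\log n}{\log\log n}\le k=o(\log^2n)$ | $k-1$ | $(1+o(1))\frac{\log n}{\log((\log^2 n)/k)}$ |
| $k=\Omega(\log^2n)$, $k\le n$ | $\min\{k-1,O(n/\log n)\}$ | $\Theta(k/\log n)$ |

The ratio improves on [1] by an unbounded factor whenever $k=\omega(\log n/\log\log n)$ and $k=o(n)$. The factor is $\Theta(\log n)$ throughout $\log^2n\le k\le n/\log n$. For $k>n$ the answer is $\Theta(n/\log n)$ by [1], so all widths are now covered.

The upper bounds come from a general trade-off between time and ratio.

**Theorem 2.** There is an absolute constant $C$ with the following property. For integers $2\le k\le n$, $t\ge1$ and $R\ge2$, a randomized algorithm runs in time $2^{O(t)}n^{O(1)}$ and, with probability at least $1-2^{-n}$, approximates the maximum of a $k$-XOS function within the factor
$$\frac{\log n}{\log R}+C\left(k^{1/3}+\frac{Rk}{t}\right).$$

This is also new for large constant $k$. Taking $R=\lceil n^{1/L}\rceil$ and $t=kR$, for a suitable $L=k-O(k^{1/3})$, gives ratio $k-2$ in time $\exp(O_k(n^{1/L}))$. So the exponent $1/(k-1)$ in the lower bound of [1] is optimal up to a factor that tends to $1$ as $k$ grows.

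Section 7 answers the derandomization question of [1] by an elementary argument. It also shows that randomness does not help polynomial-query algorithms asymptotically at any width.

### Methods and credit

Both parts of the algorithm optimize by brute force over small sets, called *windows*, as in Halldórsson [3]. They combine the solutions by a merging procedure that extends the clique construction of [1].

For elements with large singleton value we use overlapping random windows. Their analysis is a weighted form of the standard proof that random bipartite graphs are lossless expanders.

For the other elements we learn upper bounds on the clauses, one at a time. The Beck–Fiala method [4] produces a set whose value exceeds all bounds learned so far. Greedy in random order, started from this set, then finds either a good solution or a bound on a new clause. Its analysis compares a prefix of the order with the remainder, as is common in random-order online optimization [5].

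The lower bounds extend the hidden-clause constructions of [1]. Constants are not optimized.

## 2. Merging, and the reduction to two cases

We identify vectors with additive set functions and write $z^+=\max\{z,0\}$. Let $w(v)=f(\{v\})$ and $f_j^+(v)=(f_j(v))^+$. Elements with $w(v)\le0$ never help, so we delete them, keeping $n$ as an upper bound on $|V|$. Then $0\le f_j^+\le w$.

For $U\subseteq V$ put
$$\operatorname{opt}(U)=\max_{X\subseteq U}f(X)=\max_j f_j^+(U)\le w(U).$$
The function $\operatorname{opt}$ is subadditive. Clause $j$ is *active* at $X$ if $f_j(X)=f(X)$. In that case, for $v\notin X$,
$$f_j(v)\le f(X+v)-f(X)\le w(v).\tag{1}$$

Consider an indexed family of sets $(B_i)_{i\in G}$ with union $B_G$. Let $d_v$ be the number of its members containing $v$. For a vector $u$, the *$u$-overlap* of the family is
$$\sum_{i\in G}u(B_i)-u(B_G)=\sum_v u(v)(d_v-1)^+.$$
For $u\ge0$, the overlap does not increase if we shrink the sets or replace several of them by their union.

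**Lemma 3 (merging).** Let $B_1,\dots,B_N\subseteq V$ be given with *loads* in $[0,1]$. In time polynomial in $n$ and $N$, we can partition $[N]$ into groups such that:

* every group has total load less than $2$, and at most $k$ groups have total load less than $1$;
* for every group $G$, the value $f(B_G)$ is at least $\sum_{i\in G}f(B_i)$ minus the $w$-overlap of $(B_i)_{i\in G}$.

*Proof.* Let $\phi(X)=w(X)-f(X)$, and start with singleton groups. As long as possible, merge two groups $G,G'$, each of load less than $1$, that satisfy
$$\phi(B_G\cup B_{G'})\le\phi(B_G)+\phi(B_{G'}).$$
Loads stay below $2$. Also $\phi(B_G)\le\sum_{i\in G}\phi(B_i)$ always holds, which is the second assertion.

If more than $k$ groups have load less than $1$, then two of their unions $A,A'$ share an active clause $j$. Since $w-f_j\ge0$,
$$\phi(A\cup A')\le(w-f_j)(A\cup A')\le (w-f_j)(A)+(w-f_j)(A')=\phi(A)+\phi(A').$$
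So another merge is possible. ∎

Applied to the singletons with zero loads, Lemma 3 finds a set of value at least $w(V)/k$. This gives ratio $k$. In proving Theorem 2 we may therefore assume that **$k$ exceeds a sufficiently large absolute constant**, and we do so through Section 4.

In the next two propositions, *succeed* means: find a set of value at least $1$, with probability at least $1/2$, in time $2^{O(t)}n^{O(1)}$. Put
$$L=\lceil\log n/\log R\rceil,\qquad \mu=1+8/k.$$

**Proposition 4 (heavy elements).** Suppose $w(V)\le k$. Let $\omega\in[k^{-10},1]$ be a power of two, and let $H\subseteq V$ satisfy $w(v)\le\omega$ for all $v\in H$. We can succeed if
$$\operatorname{opt}(H)\ge k^{1/4}+\omega|H|/t.$$

**Proposition 5 (light elements).** Suppose $w(V)\le k$, and let $U=\{v:w(v)\le k^{-10}\}$. We can succeed if
$$\operatorname{opt}(U)\ge\mu L+24Rk/t+2.$$

*Proof of Theorem 2 from the propositions.* Set
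$$\rho_0=\mu L+24Rk/t+2+(1+10\log_2k)k^{1/4}+2k/t.$$

First suppose that $w(V)\le k$ and $\operatorname{opt}(V)\ge\rho_0$. We claim that we can succeed. This is clear if some $w(v)\ge1$. Otherwise split $V\setminus U$ into at most $1+10\log_2k$ classes
$$H_\omega=\{v\notin U:\omega/2<w(v)\le\omega\},$$
where $\omega\in[k^{-10},1]$ ranges over powers of two. We have $\sum_\omega\omega|H_\omega|\le2k$. By subadditivity, either $U$ satisfies the hypothesis of Proposition 5 or some $H_\omega$ satisfies that of Proposition 4. Run all these procedures, each cut off at its time bound. This proves the claim.

In general, let $\theta_i=i\,w(V)/k^2$ for $k\le i\le k^2$. Each function $f/\theta_i$ has total singleton value at most $k$. Run the above $n$ times on each of them. Return the best set seen, including the set of value at least $w(V)/k=\theta_k$ from Lemma 3.

If $\operatorname{opt}(V)<\rho_0\theta_k$, that last set is within a factor $\rho_0$ of optimal. Otherwise take the largest $i$ with $\rho_0\theta_i\le\operatorname{opt}(V)$. Since $\operatorname{opt}(V)\le w(V)$, we have $i<k^2$, and so $\operatorname{opt}(V)<(1+1/k)\rho_0\theta_i$. With probability at least $1-2^{-n}$ we find a set of value at least $\theta_i$.

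The factor achieved is thus at most $\min\{k,(1+1/k)\rho_0\}\le\min\{k,\rho_0+1\}$. If $L>k$, then $k\le\log n/\log R$. If $L\le k$, then $\mu L\le\log n/\log R+9$. Both cases give the stated bound. ∎

## 3. Heavy elements: proof of Proposition 4

Write $h=\operatorname{opt}(H)$, so $k^{1/4}\le h\le k$. Set
$$r=300,\qquad K=1/\omega,\qquad N=8kK\le k^{12},\qquad s=\lceil t/\log k\rceil,\qquad b=\lceil K/s\rceil.$$
Let $q$ be the power of two with $r\omega\le qh<2r\omega$. It lies in $[k^{-11},1]$, so the algorithm can try every candidate. The hypothesis gives $q|H|\le2rt$.

**Algorithm.**

1. Sample independent windows $W_1,\dots,W_N\subseteq H$, each containing each element independently with probability $q$.
2. For every window of size at most $16rt$, find an optimal subset $B_i$ by brute force. Call such a window *good* if $f(B_i)\ge r\omega/2$.
3. Apply Lemma 3 to the sets $B_i$ of the good windows, each with load $1/b$.
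4. Query every union of at most $s$ of the resulting sets $B_G$, and return the best.

Step 4 makes at most $(N+1)^s\le k^{13s}\le e^{13t}k^{13}$ queries, so the time bound holds.

**Many windows are good.** By Markov's inequality, $\Pr[|W_i|>16rt]\le1/8$. Choose $j$ with $f_j^+(H)=h$. Then $f_j^+(W_i)$ has mean $qh\ge r\omega$ and variance at most $\omega qh$. By Chebyshev's inequality,
$$\Pr[\operatorname{opt}(W_i)<r\omega/2]\le4/r\le1/8.$$
So each window is bad with probability at most $1/4$. By Markov's inequality, with probability at least $2/3$ there are at least $N/4=2kK$ good windows.

**Overlaps are small.** For $G\subseteq[N]$, let $\operatorname{ov}_u(G)$ be the $u$-overlap of $(W_i)_{i\in G}$. We claim that, with probability at least $9/10$,
$$\operatorname{ov}_u(G)\le70\,\omega|G|\tag{2}$$
holds simultaneously for all pairs $(u,G)$ of the following two types:

* (A) $u=w$ and $|G|<2b$;
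* (B) $u=f_j^+$ for some $j$, and $|G|\le3K$.

Fix such a pair and let $m=|G|$. We may assume $m\ge2$. Put $\beta=mq$ and $z=k^{1/5}$. For both types $m\le3K$, so $\beta\le6r/h$ and $\beta z\le6rk^{-1/20}\le1$.

The multiplicities $d_v$, for $v\in H$, are independent binomial variables with parameters $m$ and $q$. Hence
$$\mathbb E\,z^{(d_v-1)^+}\le1+\sum_{i\ge2}\frac{\beta^iz^{i-1}}{i!}\le1+\beta^2z\le e^{\beta^2z}.$$
Since $u(v)/\omega\in[0,1]$, Jensen's inequality and independence give
$$\mathbb E\,z^{\operatorname{ov}_u(G)/\omega}\le\exp\left(\beta^2z\,u(H)/\omega\right)=e^{m\eta},\qquad\text{where }\eta=\beta z\,q\,u(H)/\omega.$$

For type (B), $q\,u(H)/\omega\le qh/\omega\le2r$. So $\eta\le12r^2k^{-1/20}\le1$.

For type (A), $m\ge2$ forces $b\ge2$, and so $b\le2K/s$. Therefore $\beta\le4Kq/s\le8r/(sh)$. Also $q\,w(H)/\omega\le q|H|\le2rt$. So
$$\eta\le\frac{16r^2zt}{sh}\le16r^2k^{-1/20}\log k\le1.$$

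By Markov's inequality, (2) fails for this pair with probability at most $(ez^{-70})^m=(ek^{-14})^m$. There are at most $(k+1)k^{12m}$ pairs with $|G|=m$. The total failure probability is at most $(k+1)\sum_{m\ge2}(e/k^2)^m\le1/10$, as claimed.

**Conclusion.** With probability more than $1/2$, there are at least $2kK$ good windows and all the bounds (2) hold. Assume this.

Every group from Step 3 has fewer than $2b$ windows. Call a group *full* if it has at least $b$. At most $k$ groups are not full, and together they contain at most $kb\le kK$ windows. So the full groups contain at least $kK$ windows.

Assign to each full group $G$ one clause active at $B_G$. The groups assigned to some clause $j$ contain at least $K$ windows in total. Take a minimal subcollection $\mathcal G$ of these groups with at least $K$ windows. It has at most $s$ groups, because $sb\ge K$. Its set of window indices $G^*$ satisfies $K\le|G^*|<K+2b\le3K$.

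Step 4 therefore queries $X=\bigcup_{G\in\mathcal G}B_G$. By the choice of $j$, Lemma 3 and (2),
$$\begin{aligned}
f(X)\ge f_j(X)&\ge\sum_{G\in\mathcal G}f(B_G)-\operatorname{ov}_{f_j^+}(G^*)\\
&\ge\sum_{i\in G^*}f(B_i)-\sum_{G\in\mathcal G}\operatorname{ov}_w(G)-\operatorname{ov}_{f_j^+}(G^*)\\
&\ge(150-70-70)\,\omega|G^*|\ \ge\ 1.\qquad∎
\end{aligned}$$

## 4. Light elements: proof of Proposition 5

All sets and vectors in this section live on $U$. The algorithm maintains a list $P$, initially empty, of at most $k$ vectors $p$ satisfying
$$0\le p\le w,\qquad p(U)\le\mu.\tag{3}$$
Put $g(X)=\max_{p\in P}p(X)$, with $g=0$ when $P$ is empty. The function $g$ is monotone and subadditive.

Each round will either find a set of value at least $1$, or add to $P$ a vector that dominates a new clause coordinatewise.

### 4.1 Finding a set on which $f$ exceeds $g$

We use the following form of the Beck–Fiala theorem [4], and include its standard proof.

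**Lemma 6.** Let $u_1,\dots,u_m$ be nonnegative vectors on a set $A$, with $\sum_i u_i(v)\le D$ for every $v$. Let $q\ge1$ be a power of two. In time polynomial in $|A|$, $m$ and $q$, we can partition $A$ into $q$ possibly empty parts $W$ such that $u_i(W)\le u_i(A)/q+2D$ for all $i$ and $W$.

*Proof.* We first split $A$ in two. Start with $\xi\in[0,1]^A$ equal to $1/2$ everywhere. Call $u_i$ *large* if its sum over the fractional coordinates of $\xi$ exceeds $D$.

While fractional coordinates remain, they outnumber the large vectors. So we can move the fractional coordinates, preserving $u_i\cdot\xi$ for every large $u_i$, until one more coordinate becomes integral. Once $u_i$ is no longer large, $u_i\cdot\xi$ changes by at most $D$ in total. The final $\xi$ splits $A$ into two parts, each of $u_i$-weight at most $u_i(A)/2+D$.

Now recurse on the parts. The accumulated error is at most $D(1+\frac12+\frac14+\cdots)=2D$. ∎

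**Lemma 7.** Under the hypothesis of Proposition 5, we can find in time $2^{O(t)}n^{O(1)}$ a set $S\subseteq U$ with
$$w(S)\le 2/k,\qquad f(S)\ge g(S)+\frac1{2k^2}.$$

*Proof.* Let $M=w+\sum_{p\in P}p$. Then $M(U)\le3k$, and $M(v)\le(k+1)k^{-10}\le k^{-8}$ for all $v$. For $0\le\ell<L$ put
$$\Delta_\ell=k^{-8}R^{-\ell},\qquad U_\ell=\{v:\Delta_\ell/R<M(v)\le\Delta_\ell\}.$$
Let $q_\ell$ be the least power of two that is at least $\max\{2k^2,|U_\ell|/t\}$.

Apply Lemma 6 on $U_\ell$, with $D=2\Delta_\ell$, to $w$, the vectors of $P$, and the constant vector $\Delta_\ell$. We obtain $q_\ell$ windows $W$, each satisfying
$$|W|\le t+4,\qquad w(W)\le\frac{k}{2k^2}+4\Delta_\ell\le\frac1k,\qquad g(W)\le\frac\mu{q_\ell}+4\Delta_\ell.$$
We have $q_\ell\le4k^2+2|U_\ell|/t$ and $\Delta_\ell|U_\ell|\le R\,M(U_\ell)$. So the sum of $g(W)$ over these windows is at most
$$\mu+16k^2\Delta_\ell+8R\,M(U_\ell)/t.$$

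Every element outside the classes $U_\ell$ has $M(v)\le k^{-8}/n$. Make each of them a singleton window. The windows now partition $U$, and
$$\sum_Wg(W)\le\mu L+32k^{-6}+24Rk/t+k^{-8}\le\operatorname{opt}(U)-1.$$

Find an optimal subset $B_W$ of each window by brute force. By subadditivity $\sum_Wf(B_W)\ge\operatorname{opt}(U)$, and hence
$$\sum_W\bigl(f(B_W)-g(B_W)\bigr)\ge1.$$

Apply Lemma 3 to the sets $B_W$, with loads $k\,w(B_W)\le1$. The total load is at most $k^2$, so there are at most $k^2+k\le2k^2$ groups. Each group has $w(B_G)<2/k$.

The sets $B_W$ are disjoint, so all overlaps vanish. Since $g$ is subadditive, $\sum_G(f(B_G)-g(B_G))\ge1$. Take for $S$ the set $B_G$ that maximizes $f-g$. ∎

### 4.2 Greedy in random order

Fix $S$ from Lemma 7 and let $N=|U\setminus S|$. We have $N\ge1$, because $w(S)<\operatorname{opt}(U)$.

Let $v_1,\dots,v_N$ be a uniformly random ordering of $U\setminus S$. Write $T_i=\{v_1,\dots,v_i\}$ and $\overline T_i=\{v_{i+1},\dots,v_N\}$. Put $X_0=S$. Let $X_i=X_{i-1}+v_i$ if this increases $f$, and $X_i=X_{i-1}$ otherwise. Define
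$$p_i(v)=\begin{cases}w(v),&v\in S\cup T_i,\\ \bigl(f(X_i+v)-f(X_i)\bigr)^+,&v\in\overline T_i.\end{cases}$$
By (1), $0\le p_i\le w$, and $p_i$ dominates every clause that is active at $X_i$.

Let $a=\lceil k^{-5}N\rceil$. Choose $I$ uniformly from $\{0,\dots,a-1\}$, independently of the ordering. The next lemma says that large marginal values early in the process force a large final value.

**Lemma 8.** $\mathbb E\,p_I(\overline T_I)\le\mathbb E f(X_N)+1/k$.

*Proof.* Let $y_i=\mathbb Ef(X_i)-f(S)$. Given $v_1,\dots,v_i$, the next element is uniform in $\overline T_i$. Thus
$$y_{i+1}-y_i=\frac{\mathbb E\,p_i(\overline T_i)}{N-i}.\tag{4}$$
Summing over $i<a$ gives $\mathbb E\,p_I(\overline T_I)\le Ny_a/a$. It remains to compare $y_a/a$ with $y_N/N$.

For $1\le i<N$ and $j\in[k]$ put
$$D_{ij}=\frac{f_j^+(T_i)}{i}-\frac{f_j^+(\overline T_i)}{N-i}=\frac{N}{i(N-i)}\left(f_j^+(T_i)-\mathbb Ef_j^+(T_i)\right).$$
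The variance formula for sampling without replacement gives
$$\operatorname{Var}f_j^+(T_i)\le\frac{i(N-i)}{N(N-1)}\sum_{v\in U}f_j^+(v)^2.$$
The last sum is at most $k^{-10}w(U)\le k^{-9}$. Therefore $\mathbb ED_{ij}^2\le2k^{-9}/(i(N-i))$, and
$$\mathbb E\max_jD_{ij}\le\Bigl(\sum_j\mathbb ED_{ij}^2\Bigr)^{1/2}\le\delta_i:=\frac{\sqrt2\,k^{-4}}{\sqrt{i(N-i)}}.$$

If $j$ is active at $X_i$, then
$$f(X_i)-f(S)\le f_j(X_i)-f_j(S)\le f_j^+(T_i)\qquad\text{and}\qquad p_i(\overline T_i)\ge f_j^+(\overline T_i).$$
So for every ordering,
$$\frac{p_i(\overline T_i)}{N-i}\ge\frac{f(X_i)-f(S)}{i}-\max_jD_{ij}.$$
Taking expectations and using (4) gives $y_{i+1}-y_i\ge y_i/i-\delta_i$. Equivalently,
$$\frac{y_{i+1}}{i+1}\ge\frac{y_i}{i}-\frac{\delta_i}{i+1}.$$
Summing from $a$ to $N-1$ yields
$$\frac{Ny_a}{a}\le y_N+\sqrt2\,k^{-4}\sum_{i=a}^{N-1}\frac{N}{(i+1)\sqrt{i(N-i)}}.$$

In the sum, the terms with $i\le N/2$ contribute at most $\sqrt{2N}\sum_{i\ge a}i^{-3/2}\le3\sqrt{2N/a}$. The other terms contribute at most $N(2/N)^{3/2}\cdot2\sqrt{N/2}=4$. Since $N/a\le k^5$, the sum is at most $9k^{5/2}$.

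Hence $Ny_a/a\le y_N+13k^{-3/2}\le y_N+1/k$. Finally, $y_N\le\mathbb Ef(X_N)$ because $f(S)\ge0$. ∎

### 4.3 Learning the clauses

A *trial* is one run of the process above. Consider two outcomes, both of which the algorithm can test:

* (i) $f(X_N)\ge1$;
* (ii) $p_I(U)\le\mu$ and $f(X_I)>g(X_I)$.

**Lemma 9.** With probability at least $k^{-2}$, a trial has outcome (i) or (ii).

*Proof.* Suppose (i) has probability less than $k^{-2}$. Since $f\le k$, we get $\mathbb Ef(X_N)\le1+1/k$. Since $I<k^{-5}N$, we also have $\mathbb E\,w(T_I)\le k^{-4}$. Lemma 8 gives
$$\mathbb E\,p_I(U)=w(S)+\mathbb E\,w(T_I)+\mathbb E\,p_I(\overline T_I)\le1+5/k.$$
By Markov's inequality,
$$\Pr[p_I(U)\le\mu]\ge1-\frac{k+5}{k+8}\ge\frac1k,\qquad \Pr\left[w(T_I)\ge\frac1{2k^2}\right]\le\frac2{k^2}.$$
If $w(T_I)<1/(2k^2)$, then
$$g(X_I)\le g(S)+w(T_I)<f(S)\le f(X_I).$$
So (ii) has probability at least $1/k-2/k^2\ge k^{-2}$. ∎

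In each round, compute $S$ and run $k^3$ independent trials. If (i) occurs, return $X_N$. Otherwise, if (ii) occurs, add one such vector $p_I$ to $P$ and start a new round. If neither occurs, give up. By Lemma 9, the probability of giving up in a given round is at most $e^{-k}$.

An added vector satisfies (3) and dominates a clause $j$ active at $X_I$. No earlier vector of $P$ dominates this clause, because
$$f_j(X_I)=f(X_I)>g(X_I).$$
So at most $k$ vectors are ever added, and there are at most $k+1$ rounds. The algorithm returns a set of value at least $1$ with probability at least $1-(k+1)e^{-k}\ge1/2$. This proves Proposition 5 and completes the proof of Theorem 2. ∎

## 5. The upper bounds in Theorem 1

From now on $2\le k\le n$ is arbitrary. Write
$$\lambda=\log n,\qquad x=\lambda^2/k,\qquad\text{so that}\qquad\Psi=\lambda/\log(1+x).$$
Apply Theorem 2 with $t=\lceil\lambda\rceil$. Fix a sufficiently large absolute constant $x_0$.

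If $x\ge x_0$, take $R=\lfloor x/\log^2x\rfloor$. Then $k^{1/3}\le\lambda x^{-1/3}$ and $Rk/t\le\lambda/\log^2x$. The approximation factor is at most
$$\lambda\left(\frac1{\log R}+\frac C{x^{1/3}}+\frac C{\log^2x}\right).$$
This is $O(\Psi)$, and it is $(1+o(1))\Psi$ as $x\to\infty$.

If $x<x_0$, take $R=2$. We have $\lambda=x\,k/\lambda$ and $k^{1/3}\le\sqrt k=\sqrt x\,k/\lambda$. So the factor is $O(k/\lambda)$. This is $O(\Psi)$, since $\Psi\ge\lambda/x=k/\lambda$.

The output always has nonnegative value, so passing to expectation costs only a factor $(1-2^{-n})^{-1}$. We also run the $(k-1)$-approximation of [1] and keep the better set. This proves both upper bounds, in time $n^{O(1)}$ with an absolute exponent. ∎

## 6. The lower bounds in Theorem 1

**Lemma 10.** Let $0<\gamma<1$ and $T\ge(c+2)\lambda/\gamma$. Let $g$ be a maximum of at most $k-1$ nonnegative additive functions, with $g(V)\le1$. Let $u\ge0$ be additive, with $u(V)\le n$ and $u(X)\le g(X)$ whenever $|X|\le T$. Then
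$$\rho_c(n,k)\ge\frac{(1-\gamma)\,u(V)}{1+2/n}.$$

*Proof.* Let $S$ contain each element independently with probability $1-\gamma$. Define a clause $h$ by $h(v)=u(v)$ on $S$ and $h(v)=-u(V)$ elsewhere. Then $f=\max\{g,h\}$ is $k$-XOS, and $\mathbb E\max_Xf(X)\ge(1-\gamma)u(V)$.

If $f(X)\ne g(X)$, then $X\subseteq S$ and $|X|>T$. For any fixed $X$, this has probability at most $e^{-\gamma T}\le n^{-c-2}$.

Fix the algorithm's random choices and run it on $g$. Its queries and its output are at most $n^c+1$ sets that do not depend on $S$. With probability at least $1-2n^{-2}$, the functions $f$ and $g$ agree on all of them. In that event the run on $f$ is identical, and its output has value at most $1$.

Always $f\le n$, so the expected value of the output is at most $1+2/n$. Averaging over the algorithm's random choices proves the lemma. ∎

### Large width

Take $\gamma=1/2$ and $T=2(c+2)\lambda$, and mark $k-1$ elements. Let $g(X)=1$ if $X$ contains a marked element, and $g(X)=0$ otherwise. Let $u$ be $1/T$ on the marked elements and $0$ elsewhere. Lemma 10 gives
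$$\rho_c(n,k)\ge\frac{k-1}{8(c+2)\lambda}.\tag{5}$$

### Small and intermediate width

The construction in [1] has one block at each of $k-1$ scales. We use several blocks per scale, which allows the scales to be closer together.

Fix $\gamma\in(0,1/2]$ and put $A=(c+2)/\gamma^2$. Suppose that
$$(1+x)^\gamma\ge4A.\tag{6}$$
Then $k\le\lambda^2$ and $\Psi\le\lambda$. Set
$$L=\min\{k-1,\lfloor(1-\gamma)\Psi\rfloor\},\qquad K=\left\lfloor\frac{k-1}L\right\rfloor,\qquad R=1+\left\lceil\frac{A\lambda}K\right\rceil.$$
Since $\Psi\ge\lambda/\log(1+\lambda^2)\to\infty$, we have $L\ge1$ for large $n$, and $L\ge(1-\gamma-o(1))\Phi$.

Take disjoint blocks $V_{\ell,i}$ of size $R^\ell$, for $0\le\ell<L$ and $1\le i\le K$. We check that they fit in $V$. We have $K\ge k/(4L)\ge k/(4\lambda)$, so by (6),
$$R\le2+4Ax\le4A(1+x)\le(1+x)^{1+\gamma}.$$
Hence $R^L\le n^{1-\gamma^2}$. The blocks contain at most $KR^L\le\lambda^2n^{1-\gamma^2}$ elements, which is at most $n$ for large $n$.

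Define
$$g(X)=\max_{\ell,i}\frac{|X\cap V_{\ell,i}|}{R^\ell},\qquad u(v)=\frac{1-\gamma}{KR^\ell}\quad\text{for }v\in V_{\ell,i},$$
with $u=0$ outside the blocks. Then $g$ has $KL\le k-1$ clauses, $g(V)=1$, and $u(V)=(1-\gamma)L$. Put $T=\gamma KR$, so that $T\ge(c+2)\lambda/\gamma$.

Let $|X|\le T$. If $X$ meets no block, then $u(X)=0$. Otherwise let $\ell$ be the least level that $X$ meets, so $g(X)\ge R^{-\ell}$. The $K$ blocks of level $\ell$ contribute at most $(1-\gamma)g(X)$ to $u(X)$. The later levels contribute at most
$$\frac{(1-\gamma)T}{KR^{\ell+1}}\le\gamma R^{-\ell}\le\gamma\,g(X).$$
Thus $u(X)\le g(X)$. By Lemma 10, uniformly over all $k$ satisfying (6),
$$\rho_c(n,k)\ge\frac{(1-\gamma)^2L}{1+2/n}\ge\bigl((1-\gamma)^3-o(1)\bigr)\Phi.\tag{7}$$

### Conclusion

If $k=o(\log^2n)$, then $x\to\infty$, so (6) eventually holds for every fixed $\gamma$. Letting $\gamma\to0$ in (7) proves part 2 of Theorem 1.

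For part 1 take $\gamma=1/2$. If (6) holds, use (7). Otherwise $x=O_c(1)$, so $\Psi=O_c(\lambda/x)=O_c(k/\lambda)$, and (5) applies. Bounded values of $n$ affect only the constant. This completes the proof of Theorem 1. ∎

## 7. Deterministic algorithms

**Unrestricted width.** Halldórsson's partitioning argument [3] answers the derandomization question of [1] directly. Split $V$ into $\lceil n/t\rceil$ blocks of size at most $t$, and query every subset of every block. By subadditivity of $\operatorname{opt}$, this gives ratio $\lceil n/t\rceil$ with at most $2^t\lceil n/t\rceil$ queries. Taking $t=\lceil\log n\rceil$ gives ratio $O(n/\log n)$ in deterministic polynomial time.

**Every width.** The next result is a real-number version of Adleman's argument [6].

**Corollary 11.** For all $2\le k\le n$, the upper bounds of Theorem 1 are attained by deterministic, nonuniform algorithms that make $n^{O(1)}$ queries.

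*Proof.* We use two published results.

* If a family of sets has $d$ real parameters, and membership can be decided with $\tau$ arithmetic operations and comparisons, then its VC dimension is $O(d\tau)$ (Goldberg and Jerrum [7]).
* If a family of subsets of a finite probability space has VC dimension at most $D$, where $D\ge1$, and each member has probability at least $1/2$, then some $O(D)$ points meet every member (Haussler and Welzl [8]).

All random choices of our algorithm can be drawn in advance, as a seed from a finite probability space that does not depend on $f$. For each $f$, consider the set of seeds on which the algorithm achieves its guaranteed factor. This set has probability at least $1/2$.

Given the $kn$ coefficients of $f$ and the factor, membership of a seed can be decided with $n^{O(1)}$ operations: simulate the algorithm and compare its output with $\max_jf_j^+(V)$. So these sets form a family of polynomial VC dimension, and some list of $n^{O(1)}$ seeds meets all of them. Run the algorithm with each seed in the list and return the best set. ∎

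Two questions remain open: a uniform deterministic polynomial-time algorithm with the optimal ratio at every width, and the leading constant of $\rho_c(n,k)$ when $k=\Omega(\log^2n)$.
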